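\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{sectsty}
\usepackage{hyperref}
\subsectionfont{\normalfont\itshape}
\subsubsectionfont{\normalfont\itshape}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\Obs}{\mathsf{Obs}}
\newcommand{\Vx}{\mathsf{Vertex}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
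\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}

\title{Vertex functions and parabolic restriction of Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that nonabelian shift operators act on the vertex function of a homogeneous vector bundle over $G/P$ through the completed Coulomb branch algebra of the Levi subgroup. This holds for every reductive group, every matter representation and every parabolic, in cohomology and in $K$-theory, with no parameter inverted. It extends a theorem of Tamagni on pure $GL_n$ gauge theory. For quivers of type ADE, we deduce that the vertex function is the kernel of the coproduct of truncated shifted Yangians.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper constructs homomorphisms between quantized Coulomb branch algebras by counting rational curves. Each homomorphism comes with an explicit kernel, which is a vertex function.

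\subsection{Vertex functions as kernels}

\subsubsection{}
The vertex function of a variety $X$ is the generating series of equivariant counts of quasimaps $\mathbb P^1\to X$ \cite{Ok}. It depends on equivariant variables $a$ and on variables $z$ that record the degree. If a reductive group $G$ acts on $X$, one can modify the trivial $G$-bundle at $0\in\mathbb P^1$ and integrate over a cycle in the affine Grassmannian. These operations are the nonabelian shift operators of \cite{Tam}. They are difference operators in $a$. For each representation $N$ of $G$, the quantized Coulomb branch algebra $\cA(G,N)$ of \cite{BFN} is an algebra of such operators.

\subsubsection{}
The main result of Tamagni \cite[Theorem 4.1]{Tam} concerns $G=GL_n$, $N=0$ and $X=GL_n/B$, in cohomology. It says that the vertex function converts each element of $\cA(GL_n,0)$ into a differential operator in $z$. The resulting map $\cA(GL_n,0)\to\cA((\CC^\times)^n,0)$ is an iterated coproduct of shifted Yangians.

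Tamagni expects a similar statement for quiver gauge theories, with $X$ a vector bundle over a flag variety, and attributes a general conjecture of this kind to Hilburn. He announces joint work with Nair on the $A_1$ quiver with at most $2n$ flavors, and names the ADE case as a goal.

\subsection{Statement of results}

\subsubsection{}
Let $G$ be a connected reductive group, $N$ a representation and $P=LU$ a parabolic subgroup. Choose $P$-submodules
\[
N_>\subset N_\geq\subset N
\]
such that $U$ acts trivially on $N_L=N_\geq/N_>$. The main example comes from a cocharacter of the gauge and flavor groups, with $N_>$ and $N_L$ the sums of the positive and of the zero weight spaces. Put
\[
X=G\times_P N_> .
\]
In Section \ref{sec:qm} we define the vertex function $\Vx(f)$ of $X$ with a descendent insertion $f\in H^\bullet_L(\mathrm{pt})$ or $f\in K_L(\mathrm{pt})$. The algebra $\cA(L,N_L)$ acts on these insertions.

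Our main result, Theorem \ref{main}, is that there is a unique homomorphism
\begin{equation}\label{intro}
\Delta:\cA(G,N)\longrightarrow\widehat\cA(L,N_L)\qquad\text{such that}\qquad
D\cdot\Vx(f)=\Vx\big(\Delta(D)f\big).
\end{equation}
The hat denotes a completion in the direction of effective curve classes. The theorem holds in cohomology and in $K$-theory, over the full ring of flavor and loop rotation parameters. In particular it has a classical limit. No positivity assumption on $X$ is needed, and $(G,N)$ need not come from a quiver.

\subsubsection{}
In cohomology, Proposition \ref{finite} gives a numerical condition under which no completion is needed. The condition holds for pure gauge theory with any $G$ and $P$. For a quiver and a splitting of its dimension vectors, it follows from positivity of the Tits form.

Thus for ADE quivers, with arbitrary dimension and framing vectors, we obtain
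\[
\Delta:\cA(v'+v'',w'+w'')\longrightarrow\cA(v',w')\otimes\cA(v'',w'').
\]
Theorem \ref{yangian} identifies this map, up to signs, with the coproduct of truncated shifted Yangians \cite{FKPRW,KLLPW}. This confirms the expectation of \cite{Tam} in type ADE.

\subsection{Outline of the paper}
The vertex function is a Gamma class $\Gamma_X$ times an invertible series of difference operators $\bJ$. So \eqref{intro} forces $\Delta(D)=\bJ^{-1}\Gamma_X^{-1}D\,\Gamma_X\bJ$, and the problem is to show that the poles of this expression cancel.

Section \ref{sec:coulomb} characterizes Coulomb branch algebras by conditions on poles. Section \ref{sec:qm} introduces a compactification of the space of maps, chosen so that the poles involving the mass cancel term by term. Section \ref{sec:proper} removes the remaining poles by a properness argument. Section \ref{sec:yangian} treats finiteness and shifted Yangians.

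\subsection{Relation to other work and open questions}

\subsubsection{Relation to prior work}
Nonabelian shift operators in quantum cohomology were constructed in \cite{GMP,Chow}. The closest general result is due to Chan, Chan and Lam \cite{CCL}. They show that the cohomological $\cA(G,N)$ acts, without localization, on the quantum cohomology of any smooth semiprojective variety with a proper equivariant map to $N$. Their action commutes with the quantum connection, which is close to \eqref{intro} in cohomology when $L$ is a torus. Cotangent bundles of flag varieties are treated in \cite{CCCL}. What we add is the homomorphism to the Coulomb branch of an arbitrary Levi subgroup, with matter, and the $K$-theoretic case.

For $N=0$, Kato \cite{Kato} constructed embeddings of $K$-theoretic Coulomb branches into those of Levi subgroups. Coproducts of shifted Yangians were defined in \cite{FKPRW}, and their descent to Coulomb branches in finite type was proved in \cite{KLLPW}.

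Several ideas in the proofs are borrowed. Deducing the absence of poles from a count on the complete curve goes back to Givental \cite{Giv}, and is used throughout \cite{Ok}. Proposition \ref{criterion} is a version of the descriptions of Kostant and Kumar \cite{KK} and Teleman \cite{Tel}. Proposition \ref{glue} is a form of the locality of singularities in \cite{BFGM,Dr}. The operator $\bJ$ plays the role of the twist relating two coproducts of the Yangian in \cite{GTW}.

\subsubsection{What is not proved here}
We remove the completion only in cohomology, and only under the condition of Proposition \ref{finite}. We do not compare the $K$-theoretic map with coproducts of shifted quantum affine algebras \cite{FT}. Unlike \cite{Tam}, we do not give closed formulas for $\Delta$ on generators in general.

\section{Coulomb branches and difference operators}\label{sec:coulomb}
We recall how $\cA(G,N)$ sits in a ring of difference operators, and then give a test for membership.

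\subsection{Bundles and Gamma classes}

\subsubsection{}
Let $A\subset G$ be a maximal torus, $W$ the Weyl group and $\Lambda$ the coweight lattice. We assume that $[G,G]$ is simply connected; Section \ref{zext} removes this assumption. Let $A_F$ be a torus acting on $N$ and commuting with $G$. The group $\CC^\times_m$ scales $N$, and $\CC^\times_q$ acts on $C=\mathbb P^1$ with character $q$ on $T_0C$. Put
\[
\bT=A\times A_F\times\CC^\times_m\times\CC^\times_q .
\]

We treat both theories together. Let $R$ be $H^\bullet_\bT(\mathrm{pt};\CC)$ or $K_\bT(\mathrm{pt})\otimes\CC$, and let $R_G=R^W$. For a character $\omega$ of $\bT$, the Euler class $\eu(\omega)$ is $c_1(\omega)$ or $1-\omega^{-1}$, respectively. In cohomology we write $\varepsilon=c_1(q)$, we also write $m$ for $c_1(m)$, and $q^\lambda a$ means $a+\varepsilon\lambda$. In $K$-theory, a fundamental class is a structure sheaf and an integral is an Euler characteristic.

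A prime divisor in $\operatorname{Spec}R$ is \emph{massive} if its equation involves $m$, and \emph{massless} otherwise. It is \emph{cyclotomic} if it is $\{\varepsilon=0\}$ in cohomology, or $\{q=\zeta\}$ for a root of unity $\zeta$ in $K$-theory.

\subsubsection{}
For $\lambda\in\Lambda$, let $\sF_\lambda$ be the $A$-bundle of degree $\lambda$ on $C$, trivialized away from $0$. The torus acts on its fiber at $\infty$ through $a$, and on its fiber at $0$ through $q^\lambda a$. A representation $V$ of $\bT$ gives an associated bundle $V_\lambda$. We put
\[
V^+_\lambda=H^0(C,V_\lambda(-\infty)),\qquad V^-_\lambda=H^1(C,V_\lambda(-\infty)).
\]
Let $\omega$ be a weight of $V$ and $k=\langle\omega,\lambda\rangle$. If $k>0$, it contributes $q\omega,\dots,q^k\omega$ to $V_\lambda^+$. If $k<0$, it contributes $\omega,q^{-1}\omega,\dots,q^{k+1}\omega$ to $V^-_\lambda$.

Let $\tau_\lambda$ be the shift $f(a)\mapsto f(q^\lambda a)$. A \emph{difference operator} is a finite sum $\sum_\lambda d_\lambda\tau_\lambda$ with $d_\lambda\in\Frac R$. Its support is the set of $\lambda$ with $d_\lambda\neq0$. Our operators act from the left.

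The Gamma class of $V$ is $\Gamma_V=\prod_{n\geq0}\eu(q^{-n}V)^{-1}$, regularized in cohomology. We use only the rule
\begin{equation}\label{gamma}
\Gamma_V^{-1}\,\tau_\lambda\,\Gamma_V=\frac{\eu(V_\lambda^-)}{\eu(V_\lambda^+)}\,\tau_\lambda ,
\end{equation}
so the reader may regard $\Gamma_V$ as a symbol.

\subsection{The quantized Coulomb branch algebra}
The algebra $\cA(G,N)$ is the Borel--Moore homology or $K$-theory of the space of triples of \cite{BFN}. It is taken equivariantly for $G(\mathscr O)\rtimes\CC^\times_q$ and $A_F\times\CC^\times_m$. We absorb the half-integer loop weight of \cite{BFN} into $m$. Put
\[
\mathsf m_\lambda=\frac{\eu(N_\lambda^+)}{\eu(\fg^-_\lambda)} .
\]
The denominator is the Euler class of the tangent space at $\sF_\lambda$ to its $G(\mathscr O)$-orbit in $\Gr_G$.

Restriction to the zero section and localization embed $\cA(G,N)\subset\cA(G,0)$ into the $W$-invariant difference operators. We use three properties of an element $D=\sum d_\lambda\tau_\lambda$ and of this embedding; see \cite[\S\S4--6]{BFN}, \cite[Appendix A]{BFN2} and \cite[\S8]{FT}.
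\begin{enumerate}
\item[(C1)] The $d_\lambda$ are the fixed point coefficients of a class supported on a finite union of Schubert varieties. Hence $\sum_\lambda d_\lambda\,\Theta|_{\sF_\lambda}\in R$ for any equivariant cohomology class, or perfect complex, $\Theta$ on this union. In particular $D$ preserves $R_G$.
\item[(C2)] The coefficient $d_\lambda$ lies in $\eu(N^+_\lambda)\,R[\eu(q^ka^\alpha)^{-1}]$, where $\alpha$ runs over the roots and $k\in\mathbb Z$.
\item[(C3)] Let $\lambda$ be dominant and let $f\in R$ be invariant under the stabilizer of $\lambda$ in $W$. Some element of $\cA(G,N)$ has $d_\lambda=f\,\mathsf m_\lambda$ and is supported on the $W$-orbits of dominant coweights $\leq\lambda$.
\end{enumerate}

\subsection{A test for membership}

\begin{prop}\label{criterion}
A $W$-invariant difference operator $D=\sum d_\lambda\tau_\lambda$ lies in $\cA(G,N)$ if and only if the following hold.
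\begin{enumerate}
\item[(a)] For every $f\in R_G$, the function $Df$ has no massless poles.
\item[(b)] No $d_\lambda$ has a cyclotomic pole.
\item[(c)] The coefficients of $D$ and of $\Gamma_N^{-1}D\,\Gamma_N$ have no massive poles.
\end{enumerate}
In this case $d_\lambda\in R\,\mathsf m_\lambda$ for every $\lambda$ that is maximal in the support for the dominance order.
\end{prop}

\begin{proof}
The conditions are necessary by (C1), (C2) and \eqref{gamma}. Now assume them, and let $\lambda$ be maximal in the support. It is dominant, since the support is $W$-stable. It suffices to show that $d_\lambda/\mathsf m_\lambda\in R$. For then we can subtract an element given by (C3), and argue by induction.

The products $\eu(N_\lambda^+)$ and $\eu(N_\lambda^-)$ are coprime, because all weights of $N$ have degree one in $m$. So (c) shows that $d_\lambda/\mathsf m_\lambda$ has no massive poles. By (b), it remains to consider a massless divisor $H$ that is not cyclotomic.

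For each $\nu\neq\lambda$ in the support, choose $f_\nu\in R_G$ such that $\tau_\lambda f_\nu-\tau_\nu f_\nu$ vanishes along $H$ to the least possible order $o_\nu$. The function
\[
\mu\longmapsto\prod_{\nu\neq\lambda}(\tau_\mu f_\nu-\tau_\nu f_\nu)
\]
vanishes on the support away from $\lambda$. It is an $R$-linear combination of functions $\mu\mapsto\tau_\mu f$ with $f\in R_G$. By (a), $d_\lambda$ therefore has a pole of order at most $\sum_\nu o_\nu$ along $H$.

Suppose that $o_\nu>0$. Then $q^\nu a=w(q^\lambda a)$ along $H$ for some $w\in W$. Since $H$ is not cyclotomic, $w\neq1$. Since $H$ has codimension one, $w$ is a reflection $s_\alpha$, with $\alpha>0$. Coroots are primitive in $\Lambda$, so $\nu=\lambda-j\alpha^\vee$ for an integer $j\ne0$, and $H$ is a component of $\{(q^\lambda a)^\alpha=q^j\}$. Thus $H$ determines $\nu$.

As $j\neq0$, the quotient by $W$ is \'etale at $q^\lambda a$ for a general point of $H$. The points $q^\lambda a$ and $s_\alpha(q^\nu a)$ differ to first order along $H$, so $o_\nu=1$. Finally $1\leq j\leq\langle\alpha,\lambda\rangle$, since otherwise $\nu$ or $s_\alpha\nu$ would exceed $\lambda$. Hence $\eu(\fg_\lambda^-)$ vanishes along $H$, and $d_\lambda/\mathsf m_\lambda$ is regular there.
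\end{proof}

\section{Quasimaps and the vertex function}\label{sec:qm}
Fix a standard parabolic $P=LU$. Fix also $P\times A_F$-submodules $N_>\subset N_\geq\subset N$ such that $U$ acts trivially on $N_L=N_\geq/N_>$. Write $W_L$ for the Weyl group of $L$ and $R_L=R^{W_L}$. The tangent space to $X=G\times_PN_>$ at the base point has character $\fg/\fp+N_>$, and we denote its Gamma class by $\Gamma_X$.

\subsection{The moduli spaces}

\subsubsection{}
Drinfeld's stack $\widetilde\Bun_P$ classifies triples $(\sF_G,\sF_L,\kappa)$. Here $\sF_G$ and $\sF_L$ are a $G$-bundle and an $L$-bundle on $C$, and $\kappa$ is a system of embeddings of coherent sheaves
\[
\kappa^V:(V^U)_{\sF_L}\to V_{\sF_G},
\]
one for each $G$-module $V$, subject to the Pl\"ucker relations.

Away from finitely many points of $C$, these maps are embeddings of vector bundles. There we call $\kappa$ \emph{nondegenerate}; it is the same as a reduction of $\sF_G$ to $P$ with Levi quotient $\sF_L$. The stack $\Bun_P$ is open in $\widetilde\Bun_P$. For a fixed degree $\theta=\deg\sF_L\in\pi_1(L)$, the map to $\Bun_G$ is representable and proper \cite[\S1]{BG}, \cite[\S1]{BFGM}.

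\subsubsection{}
To include the matter, embed $N_\geq$ in $N\oplus N_L$ as the graph of the quotient map. A $P$-bundle then determines a subbundle
\[
\sN\subset N_{\sF_G}\oplus(N_L)_{\sF_L},
\]
which we also call the graph. This embeds $\Bun_P$ in a relative Quot scheme over $\widetilde\Bun_P$. Let $\QM^\theta$ be the reduced closure of the part of degree $\theta$. It is proper over $\Bun_G$.

The universal subsheaf $\sN$ is a vector bundle on $C\times\QM^\theta$. On every fiber it agrees with the graph at the generic point of $C$. Define the complex
\[
\sN_>=\big[\sN\to(N_L)_{\sF_L}\big],
\]
placed in degrees $0$ and $1$. Over $\Bun_P$ it is quasi-isomorphic to the bundle associated to $N_>$.

\subsubsection{}
A point is \emph{based} if $\sF_G$ is the trivial bundle, $\kappa$ is nondegenerate at $\infty$, and its value there is the base point of $G/P$. Let $\widetilde Z^\theta$ be the scheme of based points of $\widetilde\Bun_P$. Let $Z^\theta$ be the closure of the space of based maps in the Quot scheme over $\widetilde Z^\theta$. The groups $L$ and $\bT$ act on both, and $A_F\times\CC^\times_m$ acts trivially.

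A $\bT$-fixed point of $\widetilde Z^\theta$ is generically constant. It has $\sF_L=\sF_\gamma$, for a coweight $\gamma$ of degree $\theta$ in the cone
\[
\fC=\{\gamma\in\Lambda\otimes\mathbb R:\ \langle\xi,w\gamma\rangle\leq0\text{ for all dominant weights $\xi$ and all $w\in W_L$}\},
\]
and it is determined by $\gamma$. Averaging over $W_L$ shows that no nonzero point of $\fC$ has degree zero. So each degree contains only finitely many lattice points of $\fC$.

We write $\theta\leq\theta'$ if $\theta-\theta'$ lies in the image of $\fC$. A \emph{series} is a formal sum $E=\sum_\lambda e_\lambda\tau_\lambda$ supported in a finite union of translates of $\fC$. Series form a ring. The part $E_\theta$ of a series in degree $\theta\in\pi_1(L)$ is a difference operator. We let $E$ act on functions by
\[
Ef=\sum_\theta z^\theta E_\theta f .
\]
The completion $\widehat\cA(L,N_L)$ is the ring of series with $E_\theta\in\cA(L,N_L)$ for all $\theta$.

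\subsection{The vertex function with descendents}

\subsubsection{}
On $Z^\theta$, the complexes $H^\bullet(C,\sN(-\infty))$ and $H^\bullet(C,\sN_>(-\infty))$ are vector bundles in degree one. Indeed, on each fiber the map $\sN\to N\otimes\mathscr O_C$ is injective, because it is injective generically. So $H^0$ vanishes for both complexes. The map $\sN\to(N_L)_{\sF_L}$ is generically surjective, hence surjective on $H^1$. So $H^2$ of the second complex vanishes as well. Put
\[
\Obs=H^1(C,\sN_>(-\infty)).
\]
On the space of based maps, this is the usual obstruction bundle for maps to $X$.

For $f\in R_L$ we define
\begin{equation}\label{vertex}
\Vx(f)=\Gamma_X\sum_\theta z^\theta\int_{Z^\theta}\eu(\Obs)\,f\big(\sF_L|_0\big).
\end{equation}
The integral is defined by localization. Let $J_\gamma$ be the contribution to $\int\eu(\Obs)$ of the fixed locus lying over $\gamma$. Then
\[
\Vx(f)=\Gamma_X\,\bJ f,\qquad\bJ=\sum_{\gamma\in\fC\cap\Lambda}J_\gamma\,\tau_\gamma .
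\]
The series $\bJ$ is $W_L$-invariant. It is invertible, since $J_0=1$.

\subsubsection{}
The reason for our choice of compactification is the following property.

\begin{prop}\label{massive}
The coefficients of $\bJ$ and of $\Gamma_{N_L}^{-1}\,\bJ\,\Gamma_{N_L}$ have no massive poles.
\end{prop}

\begin{proof}
The group $\CC^\times_m$ acts trivially on $Z^\theta$. So the fixed point contributions of the Euler class of a vector bundle have denominators independent of $m$. This settles the case of $\bJ$. By \eqref{gamma}, conjugation by $\Gamma_{N_L}$ divides the integrand by $\eu H^\bullet(C,(N_L)_{\sF_L}(-\infty))$. The new integrand is the Euler class of the vector bundle $H^1(C,\sN(-\infty))$.
\end{proof}

\section{Properness and the intertwining property}\label{sec:proper}
We now count quasimaps on the complete curve, in the presence of a Hecke modification. Properness makes these counts polynomial, and localization expresses them through $\bJ$.

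\subsection{Local structure at a fixed point}

\subsubsection{}
Fix a finite union of Schubert varieties in $\Gr_G$. Its points are bundles trivialized near $\infty$, so they carry level structures of every order $n$ there. For large $n$, they lie in a smooth $\bT$-stable open subscheme $\cB$, of finite type, of the stack of bundles with level structure of order $n$. Write $\mathfrak j=\fg\otimes\mathscr O_C/\mathscr O_C(-n\infty)$. The tangent space
\[
T_{\sF_\lambda}\cB=H^1(C,\fg_\lambda(-n\infty))=\mathfrak j-H^\bullet(C,\fg_\lambda)
\]
has no trivial weight. A subscript $\cB$ denotes base change from $\Bun_G$.

The $\bT$-fixed points of $(\widetilde\Bun_P)_\cB$ over $\sF_\lambda$ are indexed by triples $(w,\gamma_0,\gamma_\infty)$. Here $w\in W/W_L$ gives the generically constant reduction. The coweights $\gamma_0,\gamma_\infty\in\fC$ give the modifications of $\sF_L$ at $0$ and $\infty$. By symmetry it is enough to study $w=1$.

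Let $\widetilde Z_0$ be the formal neighborhood of $\gamma_0$ in the based space, with the torus action twisted by $a\mapsto q^\lambda a$. Let $\widetilde Z_\infty$ be the formal neighborhood of $\gamma_\infty$ in the space of quasimaps based at $0$, with the untwisted action.

\begin{prop}\label{glue}
The formal neighborhood of $y=(1,\gamma_0,\gamma_\infty)$ is equivariantly isomorphic to $\widetilde Z_0\times\widetilde Z_\infty\times\widehat\Xi$. Here $\widehat\Xi$ is the completion at $0$ of a representation with character
\[
\Xi=T_{\sF_\lambda}\cB+H^\bullet(C,(\fg/\fp)_\lambda).
\]
The universal family on $C\setminus\infty$ is pulled back from $\widetilde Z_0$, and that on $C\setminus0$ from $\widetilde Z_\infty$. The completion of $\QM_\cB$ along its fixed locus over $y$ is the corresponding product, with each $\widetilde Z$ replaced by a completion of $Z$.
\end{prop}

\begin{proof}
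Put $C^\times=C\setminus\{0,\infty\}$. We work with deformations over a local Artinian ring with maximal ideal $\mathfrak n$.

A point $f_0$ of $\widetilde Z_0$ is an honest map on $C\setminus0$, with values in the big cell of $G/P$. The big cell lifts to the opposite unipotent radical in $G$, so the $P$-bundle of $f_0$ is canonically trivial on $C\setminus0$. The same holds for a point $f_\infty$ of $\widetilde Z_\infty$ on $C\setminus\infty$.

Take in addition $\eta\in\fp_\lambda(C^\times)\otimes\mathfrak n$ and $j\in\mathfrak j\otimes\mathfrak n$. Glue $f_0|_{C\setminus\infty}$ to $f_\infty|_{C\setminus0}$ by the transition function of $\sF_\lambda$ multiplied by $\exp\eta$. The resulting $G$-bundle is trivialized on $C\setminus0$, and we change the induced level structure by $\exp j$. This defines an equivariant map
\[
\Psi:(f_0,f_\infty,\eta,j)\longmapsto\text{a deformation of }y .
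\]

A preimage of a deformation $y'$ is the same as a pair of extensions. One extends $y'|_{C\setminus\infty}$ across $\infty$ by a $P$-bundle framed at $\infty$. The other extends $y'|_{C\setminus0}$ across $0$ in the same way. Indeed, a deformation of the trivial framed $G$-bundle is uniquely trivial, because $H^\bullet(C,\mathscr O(-1))=0$. So the extensions determine $f_0$ and $f_\infty$, and then $\eta$ and $j$.

The first extension amounts to a trivialization of the $P$-bundle on $C^\times$, modulo gauge transformations on $C\setminus0$ that equal $1$ at $\infty$. The second has a similar description. Trivializations lift along nilpotent thickenings, since $C^\times$ is affine and $P$ is smooth. So $\Psi$ is formally smooth, with relative tangent space
\[
\fp_\lambda(C\setminus\infty)\oplus\fp_\lambda(C\setminus0).
\]
A vector $(\eta_0,\eta_\infty)$ in this space acts by infinitesimal automorphisms of the trivial $G$-bundles on the two charts. Up to signs, its components along $\eta$ and $j$ are therefore $\eta_0-\eta_\infty$ and the jet of $\eta_\infty$.

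This map to $\fp_\lambda(C^\times)\oplus\mathfrak j$ is injective, because $H^0(C,\fp_\lambda(-n\infty))=0$. Its cokernel has character $\mathfrak j-H^\bullet(C,\fp_\lambda)=\Xi$. Restrict $(\eta,j)$ to a $\bT$-stable complement of its image. By induction on the length of the ring, $\Psi$ becomes bijective. This proves the first two assertions.

For the last one, let $\mathcal Q$ be the closed subscheme of the Quot scheme on which $\sN$ is contained in the graph wherever $\kappa$ is nondegenerate. It contains $\QM_\cB$. On every infinitesimal thickening of the fixed locus over $y$, the sheaf $\sN$ equals the graph on $C^\times$. It is thus given by independent choices on the two charts, and the completion of $\mathcal Q$ is a product.

The complement of $\Bun_P$ is the union of two closed loci, where $(\kappa,\sN)$ degenerates near $0$ and near $\infty$. Each is pulled back from one factor. We obtain $\QM_\cB$ from $\mathcal Q$ by dividing out the functions supported on this complement. This operation commutes with completion and with products.
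\end{proof}

\subsection{Counts on the complete curve}

\subsubsection{}
To exclude cyclotomic poles we need some auxiliary matter. Let $M$ be a faithful $L$-module, scaled by $\CC^\times_m$. For an integer $k\geq0$ put
\[
\sV=\sN_>+k\,M_{\sF_L},\qquad V=\fg/\fp+N_>+kM,\qquad\bJ_k=\Gamma_M^{-k}\,\bJ\,\Gamma_M^k .
\]
By \eqref{gamma}, $\bJ_k$ is the based count with integrand $1/\eu H^\bullet(C,\sV(-\infty))$. Let $\overline\bJ_k$ be the same count with the roles of $0$ and $\infty$ exchanged. Define
\[
\langle h,g\rangle=\sum_{w\in W/W_L}w\left(\frac{(\bJ_kh)\,(\overline\bJ_kg)}{\eu(V)}\right),
\]
where $w$ acts on $a$ but not on $z$.

Let $R^0\subset R$ be the subring not involving $m$. We expand rational functions in $\Frac(R^0)(\!(m^{-1})\!)$ and put $\widehat R=R^0(\!(m^{-1})\!)$. A rational function whose expansion lies in $\widehat R$ has no massless poles. The Euler class of a character of degree one in $m$ is a unit of $\widehat R$.

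\begin{prop}\label{twosided}
Let $D\in\cA(G,0)$ and $E^{(k)}=\bJ_k^{-1}\Gamma_V^{-1}D\,\Gamma_V\bJ_k$. For all $f,g\in R_L$, every coefficient in $z$ of $\langle E^{(k)}f,g\rangle$ lies in $\widehat R$.
\end{prop}

\begin{proof}
Choose $\cB$ containing the Schubert varieties on which the class $D$ is supported. Let $p:\QM^\theta_\cB\to\cB$ be the projection, and put
\[
\Theta=\sum_\theta z^\theta\,p_*\left(\frac{f(\sF_L|_0)\,g(\sF_L|_\infty)}{\eu H^\bullet(C,\sV)}\cap[\QM^\theta_\cB]\right).
\]
The inverse Euler class is expanded in $m^{-1}$. This is possible because $\CC^\times_m$ acts trivially on the space and scales $\sV$. Since $p$ is proper and $\cB$ is smooth, each coefficient of $\Theta$ is a nonlocalized cohomology class, or the class of a perfect complex. By (C1), the coefficients of $\sum_\lambda d_\lambda\Theta|_{\sF_\lambda}$ lie in $\widehat R$.

We compute $\Theta|_{\sF_\lambda}$ by localization. It equals $\eu(T_{\sF_\lambda}\cB)$ times the sum of the contributions of the fixed loci over $\sF_\lambda$. A contribution depends only on the normal cone of the fixed locus and on the restriction of the integrand. So Proposition \ref{glue} applies.

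Take $w=1$. On the fixed locus, $\sV$ agrees over $C^\times$ with $(N_>+kM)_\lambda$. The difference of their indices is a sum of local terms at $0$ and at $\infty$, and these are the indices appearing in $\bJ_k$ and $\overline\bJ_k$. The degree is that of $\lambda+\gamma_0+\gamma_\infty$. Summing over $\gamma_0$ and $\gamma_\infty$, we obtain
\[
\frac{z^{\lambda}\,\tau_\lambda(\bJ_kf)\cdot\overline\bJ_kg}{\eu H^\bullet(C,V_\lambda)}
=z^\lambda\,\frac{\eu(V^-_\lambda)}{\eu(V^+_\lambda)}\,\tau_\lambda(\bJ_kf)\cdot\frac{\overline\bJ_kg}{\eu(V)} .
\]
The contribution of a general $w$ is obtained by replacing $\lambda$ with $w^{-1}\lambda$ and then applying $w$. Since $d_{w\lambda}=w(d_\lambda)$, formula \eqref{gamma} gives
\[
\sum_\lambda d_\lambda\Theta|_{\sF_\lambda}
=\sum_{w\in W/W_L}w\left(\frac{(\Gamma_V^{-1}D\,\Gamma_V\bJ_kf)\,(\overline\bJ_kg)}{\eu(V)}\right)
=\langle E^{(k)}f,g\rangle .\qedhere
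\]
\end{proof}

\subsubsection{}
The pairing is perfect to leading order in $z$. This has the following consequence.

\begin{prop}\label{massless}
For every $f\in R_L$ and every $\theta$, the function $E^{(k)}_\theta f$ has no massless poles.
\end{prop}

\begin{proof}
Put $h_\theta=E^{(k)}_\theta f$. It is $W_L$-invariant. We show that $h_\theta\in\widehat R$ by descending induction on $\theta$.

Proposition \ref{twosided} with $D=1$ shows that $\langle h,g\rangle$ has coefficients in $\widehat R$ for all $h\in\widehat R^{W_L}$. Now take the coefficient of $z^\theta$ in $\langle E^{(k)}f,g\rangle$. By induction, the terms involving $h_{\theta'}$ with $\theta'>\theta$ lie in $\widehat R$. Therefore
\[
\sum_{w\in W/W_L}w\left(\frac{h_\theta\,g}{\eu(V)}\right)\in\widehat R\qquad\text{for all }g\in R_L .
\]
Here $\eu(V)$ is $\eu(\fg/\fp)$ times a unit of $\widehat R^{W_L}$. With the denominator $\eu(\fg/\fp)$, the sum is the $G$-equivariant Poincar\'e pairing of $G/P$. This is a perfect pairing on the free $R_G$-module $R_L$; in $K$-theory, freeness uses our assumption on $[G,G]$ \cite{St}. Letting $g$ run over a basis gives $h_\theta\in\widehat R$.
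\end{proof}

\subsection{The main theorem}

\subsubsection{}
All three conditions of Proposition \ref{criterion} can now be checked.

\begin{theorem}\label{main}
In cohomology and in $K$-theory, there is a unique map $\Delta:\cA(G,N)\to\widehat\cA(L,N_L)$ such that
\[
D\cdot\Vx(f)=\Vx\big(\Delta(D)f\big)\qquad\text{for all }D\in\cA(G,N),\ f\in R_L .
\]
It is an injective algebra homomorphism, linear over the flavor and loop rotation parameters, and
\[
\Delta(D)=\bJ^{-1}\,\Gamma_X^{-1}D\,\Gamma_X\,\bJ .
\]
\end{theorem}

\begin{proof}
The $\tau_\lambda$ restrict to distinct ring homomorphisms on $R_L$, so they are linearly independent there. The required identity is thus equivalent to the displayed formula, which defines an injective homomorphism into the $W_L$-invariant series. Write $E=\Delta(D)=\sum e_\lambda\tau_\lambda$. We apply Proposition \ref{criterion} for $(L,N_L)$ to each $E_\theta$.

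Condition (a) is Proposition \ref{massless} with $k=0$.

For (b), note that $E^{(k)}=\Gamma_M^{-k}E\,\Gamma_M^k$. Let $H$ be a cyclotomic divisor and put $r_\lambda=\eu(M_\lambda^-)/\eu(M_\lambda^+)$. Proposition \ref{massless} with $f=1$ says that the finite sum
\[
\sum_{\deg\lambda=\theta}e_\lambda\,r_\lambda^k
\]
is regular along $H$ for every $k\geq0$. Each $r_\lambda$ is a unit along $H$. For a weight $\omega$ of $M$ of multiplicity $n_\omega$, the restriction $r_\lambda|_H$ has total order $-n_\omega\langle\omega,\lambda\rangle$ along the divisors $\{\omega=\text{const}\}$. As $M$ is faithful, these restrictions are pairwise distinct. Their Vandermonde determinant is therefore nonzero, and each $e_\lambda$ is regular along $H$.

For (c), observe that the series without massive poles form a subring. It is stable under conjugation by $\Gamma_{\fg/\fp}$. By Proposition \ref{massive}, it contains $\bJ^{\pm1}$ and $\Gamma_{N_L}^{-1}\bJ^{\pm1}\Gamma_{N_L}$. By (C2) and \eqref{gamma}, it contains $\Gamma_{N_>}^{-1}D\,\Gamma_{N_>}$ and $\Gamma_{N_\geq}^{-1}D\,\Gamma_{N_\geq}$. Since $\Gamma_{N_\geq}=\Gamma_{N_>}\Gamma_{N_L}$, it contains both $E$ and $\Gamma_{N_L}^{-1}E\,\Gamma_{N_L}$.
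\end{proof}

No parameter has been inverted, so $\Delta$ can be specialized to any masses. At $\varepsilon=0$ or $q=1$ it gives a homomorphism of Poisson algebras, even though $\bJ$ itself is singular there.

\subsubsection{}\label{zext}
For an arbitrary connected reductive $G$, choose a central extension $\widetilde G$ by a torus $S$, with simply connected derived group. Each component of $\Gr_{\widetilde G}$ maps isomorphically onto a component of $\Gr_G$, on reduced schemes. Hence $\cA(G,N)$ is obtained from $\cA(\widetilde G,N)$ by taking the operators whose coefficients are pulled back from $A$, and setting $\tau_\sigma=1$ for the cocharacters $\sigma$ of $S$. The same holds for $L$.

Define the vertex function using $\widetilde G$. The torus $S$ acts trivially on $Z^\theta$ and on $\Obs$, so the coefficients of $\bJ$ are pulled back from $A$. Conjugation by $\Gamma_X\bJ$ therefore descends, and Theorem \ref{main} holds for $G$.

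\subsubsection{}
Let $P=B$ and $N_L=0$, in cohomology. On the function $\mathbf e=\exp(\langle\log z,a\rangle/\varepsilon)$, the shift $\tau_\lambda$ acts as $z^\lambda$ and $a$ acts as $\varepsilon z\partial_z$. So Theorem \ref{main} says that each $D$ acts on $\Gamma_X\sum_\gamma J_\gamma\tau_\gamma\mathbf e$ as a differential operator in $z$.

For $G=GL_n$ and $N=0$, the based Laumon space maps properly and birationally onto $Z^\theta$. Up to conventions for signs, the vertex function of \cite{Tam} is then the sum of the $W$-translates of this function. Thus \cite[Theorem 4.1]{Tam} computes $\Delta$ in this case. For example, for $n=2$ and the positive root $\alpha$,
\[
J_{-d\alpha^\vee}=\prod_{k=1}^d\frac1{k\varepsilon\,(k\varepsilon-\alpha)},\qquad\Delta(\alpha^2)=\alpha^2-4\tau_{-\alpha^\vee},
\]
and the second expression is the Toda Hamiltonian.

\section{Cohomological consequences: coproducts of shifted Yangians}\label{sec:yangian}
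From now on we work in cohomology. The algebra $\cA(G,N)$ is then graded: $D$ has degree $s$ if each $d_\lambda$ is a homogeneous rational function of degree $s$.

\subsection{Removing the completion}

\subsubsection{}
Let $c$ be the sum of the weights of $\fg/\fp+N_>$, so that $c$ represents $c_1(X)$. Write $x_+=\max(x,0)$ and put
\[
\phi(\lambda)=\langle c,\lambda\rangle+\sum_{\omega\in N_L}\langle\omega,\lambda\rangle_+-\sum_{\alpha\in\fl}\langle\alpha,\lambda\rangle_+ .
\]
The sums run over weights with multiplicity. If $\mathsf m^L_\lambda$ is the analog of $\mathsf m_\lambda$ for $(L,N_L)$, then $\phi(\lambda)=\langle c,\lambda\rangle+\deg\mathsf m_\lambda^L$.

\begin{prop}\label{finite}
If $\phi>0$ on $\fC\setminus0$, then $\Delta$ takes values in $\cA(L,N_L)$.
\end{prop}

\begin{proof}
By Riemann--Roch, $\dim Z^\theta-\operatorname{rk}\Obs=\langle c,\theta\rangle$. So $J_\gamma$ has degree $-\langle c,\gamma\rangle$. The coefficient of $\Gamma_X^{-1}\tau_\lambda\Gamma_X$ has degree $-\langle c,\lambda\rangle$. For $D$ of degree $s$, the coefficient $e_\lambda$ of $\Delta(D)$ thus has degree $s-\langle c,\lambda\rangle$.

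Let $\lambda$ be maximal in the support of a nonzero $\Delta(D)_\theta$. Proposition \ref{criterion} gives $e_\lambda\in R\,\mathsf m_\lambda^L$, so $\phi(\lambda)\leq s$. The function $\phi$ is piecewise linear, and $\lambda$ lies in one of finitely many translates of $\fC$. So only finitely many $\lambda$ can occur.
\end{proof}

The function $\phi$ is $W_L$-invariant. For $N=0$ and $L$-dominant $\gamma$, it equals $-\langle2\rho,\gamma\rangle$, where $2\rho$ is the sum of the positive roots of $G$. So the condition holds for pure gauge theory with any $G$ and $P$.

\subsubsection{}
Let $Q$ be a quiver, with gauge spaces $\mathsf V_i=\mathsf V'_i\oplus\mathsf V''_i$ and framing spaces $\mathsf W_i=\mathsf W'_i\oplus\mathsf W''_i$. Denote their dimensions by lowercase letters. Take
\[
G=\prod_iGL(\mathsf V_i),\qquad N=\bigoplus_{i\to j}\Hom(\mathsf V_i,\mathsf V_j)\oplus\bigoplus_i\Hom(\mathsf W_i,\mathsf V_i),
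\]
and let $A_F$ be the framing torus. Let $P$ and $N_\geq$ preserve the primed subspaces, and let $N_>$ consist of the maps from doubly primed to primed summands. Then $\cA(L,N_L)=\cA(v',w')\otimes\cA(v'',w'')$.

A lattice point $\gamma\in\fC$ has entries $\gamma'_{ib}\leq0$ and $\gamma''_{ib}\geq0$, with $-\sum_b\gamma'_{ib}=\sum_b\gamma''_{ib}=d_i$. For $k\geq1$, let $n'_{k,i}$ be the number of $b$ with $-\gamma'_{ib}\geq k$, and let $n''_{k,i}$ be the number with $\gamma''_{ib}\geq k$. A vertex $i$ contributes to $\phi(\gamma)$ the amount
\[
v_id_i-\sum_kn'_{k,i}(v'_i-n'_{k,i})-\sum_kn''_{k,i}(v''_i-n''_{k,i})=\sum_k\big((n'_{k,i})^2+(n''_{k,i})^2\big).
\]
An arrow $i\to j$ contributes
\[
-v''_id_j-v'_jd_i+\sum_kn'_{k,i}(v'_j-n'_{k,j})+\sum_kn''_{k,j}(v''_i-n''_{k,i})=-\sum_k\big(n'_{k,i}n'_{k,j}+n''_{k,i}n''_{k,j}\big).
\]
The framing contributes $-w''_id_i+w''_id_i=0$. In terms of the Tits form $\mathsf q(n)=\sum_in_i^2-\sum_{i\to j}n_in_j$, we find
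\begin{equation}\label{tits}
\phi(\gamma)=\sum_{k\geq1}\big(\mathsf q(n'_k)+\mathsf q(n''_k)\big).
\end{equation}
If $\gamma\neq0$, then $n_1'$ and $n_1''$ are both nonzero. So for $Q$ of type ADE we have $\phi(\gamma)\geq2$, and no completion is needed.

\subsection{Identification of the coproduct}

\subsubsection{}
Let $Q$ be of type ADE. Denote the standard basis of $\Lambda$ by $\epsilon'_{ib},\epsilon''_{ib}$. Let $\mathsf E_i$ be the sum of $\mathsf m_\lambda\tau_\lambda$ over all basis vectors $\lambda$ at the vertex $i$. Let $\mathsf F_i$ be the same sum over their negatives.

Suppose that $\lambda$ has primed entries $\geq0$ and doubly primed entries $\leq0$. It then pairs nonnegatively with the weights of $N_>$, and nonpositively with those of $\fg/\fp$ and $N/N_\geq$. So \eqref{gamma} gives
\begin{equation}\label{top}
\Gamma_X^{-1}\,\mathsf m_\lambda\tau_\lambda\,\Gamma_X=\mathsf m^L_\lambda\,\tau_\lambda .
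\end{equation}
These leading terms turn out to determine $\Delta$.

\begin{prop}\label{unique}
Let $\Delta':\cA(G,N)\to\cA(L,N_L)$ be an algebra homomorphism, linear over the parameters. Assume that it preserves degrees, after the two gradings are shifted by linear functions on $\pi_1(G)$ and $\pi_1(L)$. Assume also the following.
\begin{enumerate}
\item[(i)] For $f\in R_G$, the operator $\Delta'(f)-f$ is supported on $\fC\setminus0$.
\item[(ii)] The part of $\Delta'(\mathsf E_i)$ in the $\pi_1(L)$-degree of $\mathsf E_i\otimes1$ is $\mathsf E_i\otimes1$. The part of $\Delta'(\mathsf F_i)$ in the $\pi_1(L)$-degree of $1\otimes\mathsf F_i$ is $1\otimes\mathsf F_i$.
\end{enumerate}
Then $\Delta'=\Delta$.
\end{prop}

\begin{proof}
We first show that $\Delta'$ and $\Delta$ are conjugate, and then that the conjugating series is $1$.

\emph{Step 1.} Let $h\in R_G$ be the sum of the squares of the coordinates $a_{ib}$. The functions $\tau_\lambda h$ are pairwise distinct. By (i), we can therefore solve $u'\Delta'(h)=hu'$ recursively for a unique series $u'$ supported on $\fC$ with constant term $1$. It is $W_L$-invariant, and has degree zero in the shifted grading.

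Put $\Delta''=u'\Delta'(\cdot)\,u'^{-1}$. For $f\in R_G$, the series $\Delta''(f)$ commutes with $h$. So it is a function, and by (i) it equals $f$.

By localization, $\Frac R\otimes_{R_G}\cA(G,N)$ is the space of all difference operators. Extend $\Delta''$ to it, linearly over $\Frac R$ on the left. The extension satisfies $\Delta''(\tau_\lambda D)=\Delta''(\tau_\lambda)\Delta''(D)$ for $D\in\cA(G,N)$. Taking $D=h$ gives $\Delta''(\tau_\lambda)=b_\lambda\tau_\lambda$ for some function $b_\lambda$. Taking general $D$ gives $b_{\lambda+\nu}=b_\lambda\cdot\tau_\lambda(b_\nu)$.

Such a cocycle is determined by its values on the $\epsilon'_{ib}$ and $-\epsilon''_{ib}$. Conjugation by $u'$ does not change the part of highest degree in $\pi_1(L)$. So (ii) and \eqref{top} show that $b_\lambda\tau_\lambda=\Gamma_X^{-1}\tau_\lambda\Gamma_X$ for these $\lambda$, hence for all $\lambda$. With $u=\bJ^{-1}u'$, we obtain
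\[
u\,\Delta'(D)=\Delta(D)\,u .
\]
Since $b_\lambda$ has degree $-\langle c,\lambda\rangle$, the shift of grading on $\fC$ is $c$. So the coefficient $u_\gamma$ of $u$ has degree $-\langle c,\gamma\rangle$.

\emph{Step 2.} Suppose that $u\neq1$. Let $\theta<0$ be maximal such that the part $u_\theta$ is nonzero. Let $\xi$ be either of the minuscule coweights
\[
\xi'=\sum_{i,b}\epsilon'_{ib},\qquad\xi''=-\sum_{i,b}\epsilon''_{ib}.
\]
Both have stabilizer $W_L$. Put $\mathsf r=\mathsf m^L_\xi\tau_\xi$.

For $f\in R_L$, take the element $D$ with $d_\xi=f\mathsf m_\xi$ given by (C3). By \eqref{top}, both $\Delta(D)$ and $\Delta'(D)$ equal $f\mathsf r$ plus parts of lower degree in $\pi_1(L)$. Comparing the parts of degree $\deg\xi+\theta$ in $u\Delta'(D)=\Delta(D)u$ gives $[u_\theta,f\mathsf r]\in\cA(L,N_L)$.

Choose a character $\chi$ of $L$ with $\langle\chi,\theta\rangle\neq0$, viewed as a linear function in $R_L$. Then
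\[
\langle\chi,\theta\rangle\,\varepsilon\,u_\theta\,\mathsf r=[u_\theta,\chi\mathsf r]-\chi\,[u_\theta,\mathsf r]\ \in\ \cA(L,N_L).
\]
Let $\gamma$ be maximal in the support of $u_\theta$. We apply the last assertion of Proposition \ref{criterion} at $\gamma+\xi$.

For $\xi=\xi''$ we have $\mathsf m^L_\xi=1$. So $\varepsilon\,u_\gamma\eu(\fl^-_\gamma)$ is a polynomial. It is divisible by all the factors of $\eu((N_L)^+_\gamma)$, except perhaps those coming from $\Hom(\mathsf W'',\mathsf V'')$. The case $\xi=\xi'$ gives divisibility by these too. Indeed, $\xi'$ pairs to zero with their weights, and $\mathsf m^L_{\xi'}$ involves only weights of $\Hom(\mathsf W',\mathsf V')$.

Thus $\varepsilon\,u_\gamma\in R\,\mathsf m^L_\gamma$. Comparing degrees gives $\phi(\gamma)\leq1$, which contradicts \eqref{tits}.
\end{proof}

\subsubsection{}
We use the following known facts about the shifted Yangians $\mathsf Y_\mu$ of type $Q$.

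The algebra $\cA(v,w)$ is a quotient of $\mathsf Y_\mu$, for the shift $\mu$ determined by $(v,w)$. The generators $E_i^{(1)}$ and $F_i^{(1)}$ map to $\pm\mathsf E_i$ and $\pm\mathsf F_i$, and the Cartan series $H_i(x)$ generate $R_G$ \cite[Appendix B]{BFN2}, \cite{We}. Since $Q$ is a tree, the mass $m$ can be absorbed into shifts of the other equivariant parameters.

There is a coproduct $\mathsf Y_{\mu'+\mu''}\to\mathsf Y_{\mu'}\otimes\mathsf Y_{\mu''}$, compatible with the filtrations \cite{FKPRW}. It descends to these quotients \cite[Theorems 2 and 5.29]{KLLPW}. Passing to Rees algebras gives a graded homomorphism $\cA(v,w)\to\cA(v',w')\otimes\cA(v'',w'')$, the \emph{truncated coproduct}.

By \cite[Lemma 2.5]{HZ}, the coproduct sends $E_i^{(1)}$, $F_i^{(1)}$ and $H_i(x)$ to
\[
E_i^{(1)}\otimes1,\qquad1\otimes F_i^{(1)},\qquad H_i(x)\otimes H_i(x),
\]
plus terms of $\mathsf Y^{\leq}\otimes\mathsf Y^{\geq}$ whose first factor has strictly lower weight. Here $\mathsf Y^\leq$ is generated by the $F$'s and $H$'s, and $\mathsf Y^\geq$ by the $E$'s and $H$'s.

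\begin{theorem}\label{yangian}
Let $Q$ be of type ADE, and let $v=v'+v''$ and $w=w'+w''$ be arbitrary. The homomorphism $\Delta$ defined by the vertex function of $G\times_PN_>$ is the truncated coproduct, up to the automorphism of the target given by a character $\pi_1(L)\to\{\pm1\}$.
\end{theorem}

\begin{proof}
The image of $\mathsf Y^\leq\otimes\mathsf Y^\geq$ is supported on coweights with primed entries $\leq0$ and doubly primed entries $\geq0$. Those of total weight zero lie in $\fC$. So the truncated coproduct satisfies (i) of Proposition \ref{unique}. It satisfies (ii) up to signs. The degrees occurring in (ii) form a basis of $\pi_1(L)$, so a character removes these signs. Now apply Proposition \ref{unique}.
\end{proof}

\end{document}
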